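\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\Var}{Var}

\title{Short proofs for Liouville Brownian motion\\ and quantum cones in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bertacco and Gwynne found the spectral dimension of Liouville Brownian motion in $\R^d$. For even $d$, they also identified the spherical averages of the log-correlated Gaussian field, constructed quantum cones, and showed that one of these cones is stationary as seen from the diffusion. We give short proofs of their five theorems. The spectral dimension follows by rescaling one integrable random variable. The spherical averages are computed by projecting onto a plane. The cone is defined directly, by sampling the additive constant of the field from Lebesgue measure, and no tightness or Markov property is needed. The arguments work in odd dimensions too, and give a formula for the radial part of the cone.
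\end{abstract}

\tableofcontents

\section{Introduction}
Liouville quantum gravity is the random geometry obtained from the exponential of the planar Gaussian free field; see \cite{BP} for an introduction. Its natural diffusion, Liouville Brownian motion (LBM), was constructed in \cite{B15,GRV}, and has spectral dimension two \cite{RVspec}. Its natural infinite-volume surfaces are the quantum cones of \cite{DMS}. We refer to \cite{BK} for recent work on the heat kernel of planar cones.

In $\R^d$, the free field is replaced by the \emph{log-correlated Gaussian field} (LGF). This is the centred Gaussian distribution $h$, defined modulo constants, with covariance kernel $-\log|x-y|$. Liouville theory in this setting has been developed in \cite{Cercle,DHKS} and by Bertacco and Gwynne \cite{BG}. The latter show that for $d>2$ the spectral dimension of the LBM at a point depends on the strength of the logarithmic singularity of the field there. Their four other theorems concern spherical averages and quantum cones in even dimensions. To our knowledge, the proofs in \cite{BG} are the only ones available for $d>2$.

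The purpose of this paper is to simplify these proofs. We prove the spectral dimension formula (Theorem~\ref{thB}) and the other four theorems, in the order in which \cite{BG} states them and under the same or weaker hypotheses. No result of \cite{BG} is used. We rely only on the general facts about Gaussian fields and multiplicative chaos that are listed in Section~\ref{sec:prelim}.

\section{Main results}
We write $\phi_r(x)$ for the average of a field $\phi$ over $\partial B(x,r)$, and set $\bh=h-h_1(0)$. The law of $h$ is denoted by $\P$. Throughout, $d\ge2$, $Q>\sqrt{2d}$ and $\beta<Q$, and we put
\[
\alpha=Q-\sqrt{Q^2-4}\in(0,2),\qquad a=Q-\beta>0,\qquad \bar\bh=\bh-\beta\log|\cdot| .
\]
Thus $\alpha Q=2+\alpha^2/2$.

\subsection{The spherical average}
Let $S_t=h_{e^{-t}}(0)-h_1(0)$ for $t\in\R$. By translation invariance, the choice of centre does not affect the law of $S$. Let $W$ be a real two-sided Brownian motion. For $d=2$ it is classical that $S\eqlaw W$.

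\begin{theoremA}[Spherical averages]\label{thA}
Let $d>2$, $m=(d-2)/2$ and $g(u)=(d-2)e^{-2u}(1-e^{-2u})^{m-1}$. Then
\begin{equation}\label{eq:MA}
(S_t)_{t\in\R}\eqlaw\Bigl(\int_0^\infty g(u)\,(W_{t-u}-W_{-u})\,du\Bigr)_{t\in\R}.
\end{equation}
If $d$ is even, then $S$ is $m$ times differentiable, and $\mathbf S=(S',\dots,S^{(m)})^\top$ is a stationary Gaussian Markov process. It is the unique stationary solution of
\begin{equation}\label{eq:SDE}
d\mathbf S_t=\mathbf A\mathbf S_t\,dt+\mathbf b\,dW_t ,
\end{equation}
where $\mathbf A$ is the companion matrix of $\prod_{j=1}^m(\lambda+2j)$ and $\mathbf b=(0,\dots,0,2^m m!)^\top$.
\end{theoremA}

\subsection{Spectral dimension of the LBM}
Let $B$ be a path independent of $h$. Under $\BP_x$ it is a Brownian motion in $\R^d$ started at $x$, with heat kernel $p_t$. Under $\BP_{0,0,t}$ it is a Brownian bridge of duration $t$ from $0$ to $0$. The \emph{clocks} of $\bh$ and $\bar\bh$ are
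\[
F(t)=\lim_{\eps\to0}\int_0^t\eps^{\alpha^2/2}e^{\alpha\bh_\eps(B_s)}\,ds,\qquad
\bar F(t)=\int_0^t|B_s|^{-\alpha\beta}\,dF(s).
\]
More generally, adding to the field a function $f$ that is continuous off a finite set multiplies $dF(s)$ by $e^{\alpha f(B_s)}$. The LBM of a field is $B$ composed with the inverse of its clock. For $\chi\ge0$, let
\begin{equation}\label{eq:m}
\mathfrak m_\chi=\int_0^\infty\BE_{0,0,t}\bigl[\bar F(t)^\chi e^{-\bar F(t)}\bigr]\,p_t(0,0)\,dt .
\end{equation}
As in \cite{RVspec,BG}, the LBM of $\bar\bh$ has \emph{spectral dimension} $2(1+\bar\chi)$ at the origin if $\mathfrak m_\chi$ is finite for $\chi>\bar\chi$, and infinite for $0\le\chi<\bar\chi$ and for $\chi=0$.

\begin{theoremA}[Spectral dimension]\label{thB}
Almost surely, the spectral dimension at the origin of the LBM of $\bh-\beta\log|\cdot|$ is
\[
2+\frac{2(d-2)}{2+\alpha^2/2-\alpha\beta}.
\]
\end{theoremA}

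\subsection{Quantum cones}
For $b\in\R$, let $\sigma_b=\inf\{t\in\R:S_t-at=-b\}$ and $S_{b,s}=S_{\sigma_b+s}-S_{\sigma_b}$. Let $M_t=\sup_{s\le t}(as-S_s)$.

\begin{theoremA}[Radial part of the cone]\label{thC}
There is a process $(S_{\infty,s})_{s\in\R}$ such that, for each $s_0\in\R$, the process $(S_{b,s})_{s\ge s_0}$ converges to $(S_{\infty,s})_{s\ge s_0}$ in total variation as $b\to\infty$. For measurable $G\ge0$,
\begin{equation}\label{eq:palm}
\E[G(S_{\infty,\cdot})]=\frac1{\E[M_1-M_0]}\,\E\int_0^1G(S_{t+\cdot}-S_t)\,dM_t .
\end{equation}
For even $d\ge4$, the density of this law with respect to that of $S$ is proportional to $(a-S'_0)\one\{S_s\ge as\ \forall s\le0\}$.
\end{theoremA}

The \emph{$\beta$-quantum cone} is the field $\bh^\star$ whose average over $\partial B(0,e^{-s})$ is $S_{\infty,s}+\beta s$, and whose remaining part is an independent copy of $\bh_{\rm sph}=\bh-\bh_{|\cdot|}(0)$. For $d=2$ this is the cone of \cite{DMS}, whose radial part is the same limit \cite[Proposition~4.13]{DMS}.

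To zoom in on a field $\phi$, we use the notation
\[
T_t\phi=\phi(e^{-t}\cdot)-Qt,\qquad \sigma(\phi)=\inf\{t\in\R:(T_t\phi)_1(0)=0\},\qquad N\phi=T_{\sigma(\phi)}\phi .
\]

\begin{theoremA}[Local limit]\label{thD}
For all $z\in\R^d$ and $R>0$, the restriction of $N\bigl(\bh(\cdot+z)-\beta\log|\cdot|+b\bigr)$ to $B(0,R)$ converges in total variation, as $b\to\infty$, to the restriction of $\bh^\star$.
\end{theoremA}

\begin{theoremA}[Stationarity along the LBM]\label{thE}
Let $\bh^\star$ be the $\alpha$-quantum cone, and let $(Z_t)_{t\in\R}$ be its two-sided LBM with $Z_0=0$. For each $t\in\R$ there is a random $R>0$ such that
\[
\bigl(\bh^\star(Z_t+R\,\cdot)+Q\log R,\ R^{-1}(Z_{t+\cdot}-Z_t)\bigr)\eqlaw(\bh^\star,Z).
\]
\end{theoremA}

In \cite{BG}, all of these theorems except Theorem~\ref{thB} assume that $d$ is even. The odd-dimensional case and an explicit description of $S_\infty$ are listed there as open problems.

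\subsection{Outline and main differences with earlier proofs}
In Section~\ref{sec:sph} we prove Theorem~\ref{thA}. The computation of a power spectrum in \cite{BG} is replaced by the classical fact that the logarithmic kernel is an average of planar logarithmic kernels.

In Section~\ref{sec:spec} we prove Theorem~\ref{thB}. The upper bound in \cite{BG} rests on two appendices, which bound the mass of nested balls near the singularity and then cut a potential into four regions. We need one first moment bound, for the field without a singularity. Scaling transfers it to small balls, and the singularity is inserted afterwards by the triangle inequality in $L^n$. We keep from \cite{BG} the scaling explanation of the exponent, the use of Kac's moment formula, the halving of the bridge, and the cut-off at distance $t^{1/2-\eta}$. The first moment bound is the usual modulus of continuity argument \cite[Theorem~2.2]{GRV}, and the lower bound is an instance of Jeulin's lemma \cite{Jeulin}. We also include the case $d=2$, for which \cite{BG} refers to \cite{RVspec}.

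Section~\ref{sec:cone} treats cones. The construction in \cite{BG} proves tightness by comparing three families of hitting times, and then uses a mixing estimate for \eqref{eq:SDE}. Instead, we write down a field whose law is exactly invariant under zooming in, and check that it cannot be told apart from $\bar\bh$ on small balls. This gives Theorem~\ref{thD}, and Theorem~\ref{thC} follows by taking averages. Theorem~\ref{thE} comes from the same invariance lemma, without a passage to the limit. Two ideas here are borrowed. Fields with an infinite law for the additive constant, and their relation to planar quantum surfaces, come from \cite{DKRV,AHS}. The invariance arguments are those of Palm theory; see \cite{LMT}, and \cite{Monch} for a related use at first passage times.

\section{Background and preliminaries}\label{sec:prelim}
\subsection{The log-correlated field}
The following facts can be found in \cite{DRSV} and \cite[Section~11]{LSSW}. Spherical averages of $h$ are well defined, and their covariances are obtained by averaging the kernel. The law of $h$ is invariant under translations, rotations and dilations. In particular,
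\[
\bh^r:=\bh(r\,\cdot)-\bh_r(0)\eqlaw\bh\qquad(r>0).
\]
Rotation invariance shows that $\bh_{\rm sph}$ is uncorrelated with $S$, hence independent of it. The law of $\bh_{\rm sph}$ is dilation invariant. If $k(x)$ is the average of $\log|x-\cdot|$ over the unit sphere, then $k$ is continuous and $\bh$ has covariance
\[
K(x,y)=-\log|x-y|+k(x)+k(y)-k_1(0).
\]

The Cameron--Martin space $\mathcal H$ of $h$ is the completion of the Schwartz space under $\|f\|_{\mathcal H}^2=c_d\int|\xi|^d|\hat f(\xi)|^2d\xi$. This norm is invariant under translations and dilations. For $f\in\mathcal H$, weighting $\P$ by
\[
e_f=\exp\bigl((h,f)_{\mathcal H}-\tfrac12\|f\|_{\mathcal H}^2\bigr)
\]
turns $h$ into $h+f$, and the two laws are within total variation distance $\|f\|_{\mathcal H}$. The weights $e_f$ with $f$ Schwartz span a dense subspace of $L^1(\P)$; see \cite[Chapters~2 and~14]{Janson}.

\subsection{Gaussian multiplicative chaos}
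Let $\nu$ be a compactly supported measure with $\iint|x-y|^{-s}\nu(dx)\nu(dy)<\infty$ for all $s<2$. We may take Lebesgue measure on a bounded set or, conditionally on $B$, the occupation measure of $B$ over a bounded time interval. We use four standard facts.

\begin{itemize}
\item[(G1)] The measures $\eps^{\alpha^2/2}e^{\alpha\bh_\eps}\nu$ converge weakly in probability, and their masses converge in $L^1$. The same holds for any centred Gaussian field whose covariance is $-\log|x-y|$ plus a continuous function \cite[Theorem~1.1]{B17}. The limit, called the chaos of $\nu$, is almost surely non-atomic, and non-zero if $\nu\neq0$ \cite{RVrev,BP}. Hence $F$ is continuous and strictly increasing. We write $\mu$ for the chaos of Lebesgue measure.

\item[(G2)] There are a filtration $(\mathcal F_j)$ generating $\bh|_{B(0,2)}$ and positive continuous random functions $V_j$ with the following property. For every $\nu$ as above carried by $B(0,1)$, the conditional expectation of its chaos given $\mathcal F_j$ is $V_j\nu$ \cite[Section~5]{B17}.

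\item[(G3)] For $1\le q<2d/\alpha^2$ and all cubes $I\subset[-1,1]^d$ of side $\ell$, we have $\E[\mu(I)^q]\le C\ell^{(d+\alpha^2/2)q-\alpha^2q^2/2}$ \cite[Chapter~3]{BP}.

\item[(G4)] (Girsanov's formula \cite{Shamov,BP}.) Conditionally on $B$, for measurable $G\ge0$,
\[
\E\int G(\bh,s)\,dF(s)=\int\E\bigl[G(\bh+\alpha K(\cdot,B_s),s)\bigr]\,e^{\alpha^2(k(B_s)-k_1(0))}\,ds .
\]
\end{itemize}

Changing variables in the approximations shows that, for each $r>0$, almost surely
\begin{equation}\label{eq:scale}
\mu(r\,\cdot)=r^{d+\alpha^2/2}e^{\alpha\bh_r(0)}\mu^r(\cdot),\qquad
\bar F(r^2\,\cdot)=r^{\alpha a}e^{\alpha\bh_r(0)}\bar F^r(\cdot).
\end{equation}
Here $\mu^r$ and $\bar F^r$ are built from the field $\bh^r$ and the path $r^{-1}B_{r^2\cdot}$. We take jointly measurable versions of all limits in probability. By Fubini's theorem, identities that hold almost surely for each $t$ may then be used inside \eqref{eq:m}.

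\section{Identification of the spherical average}\label{sec:sph}
\begin{proof}[Proof of Theorem~\ref{thA}]
Let $\omega,\omega'$ be independent uniform points of the unit sphere, and let $\pi:\R^d\to\R^2$ be a coordinate projection. Write $|\pi\omega|=e^{-\tau}$ and $|\pi\omega'|=e^{-\tau'}$. Since $|\pi\omega|^2$ has the $\mathrm{Beta}(1,m)$ law, $\tau$ has distribution function $(1-e^{-2u})^m$, and so has density $g$.

The law of $v=e^{-t}\omega-e^{-s}\omega'$ is rotation invariant, so $\E\log|\pi v|=\E\log|v|-\E\tau$. In the plane, the mean of $\log|x-y|$ over two concentric circles is the logarithm of the larger radius. Thus $\E\log|\pi v|=-\E\min(t+\tau,s+\tau')$, and
\[
-\E\log|e^{-t}\omega-e^{-s}\omega'|=\tfrac12(t+s)-\tfrac12\E|t-s+\tau-\tau'| .
\]
It follows that $\Var(S_t-S_s)=\E|t-s+\tau-\tau'|-\E|\tau-\tau'|$. On the other hand,
\[
\E\bigl[(W_{t-u}-W_{s-u})(W_{t-u'}-W_{s-u'})\bigr]=\tfrac12|t-s+u-u'|+\tfrac12|t-s+u'-u|-|u-u'| .
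\]
Integrating against $g(u)g(u')$ shows that the two sides of \eqref{eq:MA} have the same increment variances. Both are centred Gaussian and vanish at $0$, so \eqref{eq:MA} holds.

Now let $m$ be an integer. The eigenvalues of $\mathbf A$ are negative, so \eqref{eq:SDE} has a unique stationary solution, namely the Gaussian Markov process $\int_{-\infty}^te^{(t-s)\mathbf A}\mathbf b\,dW_s$ \cite[Section~5.6]{KS}. Each of its coordinates after the first is the derivative of the previous one. The function $g$ is a linear combination of $e^{-2u},\dots,e^{-2mu}$, and $g(u)=2^mm\,u^{m-1}+O(u^m)$ near $0$. Hence $(g,\dots,g^{(m-1)})^\top$ solves $y'=\mathbf Ay$ with $y(0)=\mathbf b$, and equals $e^{u\mathbf A}\mathbf b$. The first coordinate of the stationary solution is therefore $\int_{-\infty}^tg(t-s)\,dW_s$. By the stochastic Fubini theorem, its integral from $0$ to $t$ is the right side of \eqref{eq:MA}.
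\end{proof}

For all $d\ge2$, the corresponding properties of $W$ now show that
\begin{equation}\label{eq:S}
S\text{ is continuous},\qquad S_t=o(|t|)\ \text{ a.s.\ as }|t|\to\infty,\qquad \E\sup_{[0,1]}|S|<\infty .
\end{equation}
Apart from the last sentence of Theorem~\ref{thC}, this is all that we need from Theorem~\ref{thA}.

\section{Spectral dimension of the LBM}\label{sec:spec}
Put $\kappa=\alpha a=2+\alpha^2/2-\alpha\beta$ and $\bar\chi=(d-2)/\kappa$. In this section, constants $C,c>0$ may depend on the field and on fixed exponents, except in the proof of Lemma~\ref{lm:U}, where they are deterministic.

\subsection{The time spent in a small ball}
Fix a rational $\eta$ with $0<\eta<\min\{\alpha(Q-\sqrt{2d}),\,\kappa/3,\,1/2\}$, and let
\[
U_r=\sup_{x\in\R^d}\int_{B(0,r)}|x-y|^{2-d-\eta}\,\mu(dy).
\]

\begin{lemma}\label{lm:U}
We have $\E U_1<\infty$.
\end{lemma}

\begin{proof}
Let $\mu_j^*$ be the largest mass of a dyadic cube of side $2^{-j}$ in $[-1,1]^d$. A ball of radius $2^{-j}$ meets a bounded number of such cubes. Splitting the integral according to the size of $|x-y|$ therefore gives
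\[
U_1\le C\sum_{j\ge0}2^{j(d-2+\eta)}\mu_j^* .
\]
Take $q=\sqrt{2d}/\alpha$, so that $1<q<2d/\alpha^2$. Bounding $(\mu_j^*)^q$ by the sum over all cubes and using (G3), we get
\[
\E\mu_j^*\le C\,2^{jd/q}\,2^{-j(d+\alpha^2/2-\alpha^2q/2)}=C\,2^{-j(d+\alpha^2/2-\alpha\sqrt{2d})}.
\]
Hence $\E U_1\le C\sum_j2^{-j(\alpha Q-\alpha\sqrt{2d}-\eta)}<\infty$.
\end{proof}

Let $F_r=\int_0^1\one\{|B_s|<r\}\,dF(s)$, and define $\bar F_r$ from $\bar F$ in the same way. We write $\|\cdot\|_n$ for the norm of $L^n(\BP_0)$, with the field held fixed.

\begin{lemma}\label{lm:ball}
Almost surely, for each integer $n\ge1$, we have $\|\bar F_r\|_n\le Cr^{\kappa-3\eta}$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
It suffices to consider $r=2^{-j}$. Since $p_s(x,y)\le Cs^{\eta/2-1}|x-y|^{2-d-\eta}$, ordering the $n$ times and applying the Markov property gives Kac's bound: for any function $V\ge0$,
\[
\BE_0\Bigl[\Bigl(\int_0^1V(B_s)\,ds\Bigr)^n\Bigr]\le n!\,\Bigl(C\sup_x\int|x-y|^{2-d-\eta}V(y)\,dy\Bigr)^n .
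\]
Take $V=V_i\one_{B(0,r)}$, with $V_i$ as in (G2). The time integral is then $\E[F_r\mid\mathcal F_i,B]$, and the supremum is at most $\E[U_r\mid\mathcal F_i]$. Let $i\to\infty$. Martingale convergence and Fatou's lemma give $\|F_r\|_n\le CU_r$.

By \eqref{eq:scale}, $U_{2^{-j}}=2^{-j(\alpha Q-\eta)}\exp(\alpha\bh_{2^{-j}}(0))\,U^{(j)}$, where each $U^{(j)}$ has the law of $U_1$. The sum $\sum_j2^{-j\eta}U^{(j)}$ has finite mean by Lemma~\ref{lm:U}, so $U^{(j)}\le C2^{j\eta}$ almost surely. Together with \eqref{eq:S}, this gives
\[
\|F_{2^{-j}}\|_n\le C2^{-j(\alpha Q-3\eta)} .
\]
Finally, $|x|^{-\alpha\beta}\le C2^{i\alpha\beta}$ when $2^{-i-1}\le|x|<2^{-i}$. By Minkowski's inequality,
\[
\|\bar F_{2^{-j}}\|_n\le C\sum_{i\ge j}2^{i\alpha\beta}\|F_{2^{-i}}\|_n\le C2^{-j(\kappa-3\eta)}.\qedhere
\]
\end{proof}

Each half of a bridge of duration $t$, read from its endpoint, has density $p_{t/2}(B_{t/2},0)/p_t(0,0)\le2^{d/2}$ with respect to $\BP_0$. So Lemma~\ref{lm:ball} and (G1) show that $0<\bar F(t)<\infty$ almost surely, both under $\BP_0$ and under $\BP_{0,0,t}$.

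\subsection{Computation of the spectral dimension}
\begin{proof}[Proof of Theorem~\ref{thB}]
Write $f_\chi(u)=u^\chi e^{-u}$, and recall that $p_t(0,0)=(2\pi t)^{-d/2}$.

\smallskip\noindent\textbf{Step 1: $\chi>\bar\chi$, small times.}
We have $f_\chi(u+v)\le C(1\wedge u^\chi+1\wedge v^\chi)$, and we apply this to the two halves of the bridge. For $t\le1$, $r=t^{1/2-\eta}$ and an integer $n\ge\chi$, we obtain
\[
\BE_{0,0,t}[f_\chi(\bar F(t))]\le C\,\BE_0[1\wedge\bar F(t)^\chi]
\le C\|\bar F_r\|_n^\chi+C\,\BP_0\Bigl(\sup_{s\le t}|B_s|\ge r\Bigr)
\le Ct^{\chi(1/2-\eta)(\kappa-3\eta)} .
\]
The last step uses Lemma~\ref{lm:ball} and the bound $C\exp(-ct^{-2\eta})$ on the probability. Since $\chi\kappa/2>d/2-1$, the right side is integrable against $t^{-d/2}dt$ on $(0,1)$ once $\eta$ is small enough.

\smallskip\noindent\textbf{Step 2: large times.}
If $d>2$, the integral over $(1,\infty)$ in \eqref{eq:m} is finite because $f_\chi$ is bounded.

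Let $d=2$ and $A=\bar F/2$. As $f_\chi(u)\le Ce^{-u/2}$, the integrand of \eqref{eq:m} at time $t+1$ is at most
\[
C\,\BE_{0,0,t+1}[e^{-A(t)}]\,p_{t+1}(0,0)=C\,\BE_0[e^{-A(t)}p_1(B_t,0)].
\]
Almost surely, $\BE_y[1-e^{-A(1)}]>0$ for almost every $y$. Also $p_2(x,y)\ge\frac12p_1(x,0)e^{-|y|^2/2}$. The Markov property at times $t$ and $t+2$ therefore gives
\[
\BE_0[e^{-A(t)}-e^{-A(t+3)}]\ge\BE_0\Bigl[e^{-A(t)}\int p_2(B_t,y)\,\BE_y[1-e^{-A(1)}]\,dy\Bigr]\ge c\,\BE_0[e^{-A(t)}p_1(B_t,0)].
\]
The integral of the left side over $t>0$ telescopes and is at most $3$. With Step~1, this proves that $\mathfrak m_\chi<\infty$ for all $\chi>\bar\chi$.

\smallskip\noindent\textbf{Step 3: $\chi<\bar\chi$ or $\chi=0$.}
Let $\lambda_t=t^{\kappa/2}e^{\alpha\bh_{\sqrt t}(0)}$ and $\varphi(u)=(1\wedge u)^{\bar\chi}e^{-u}$. By \eqref{eq:scale}, the random variables
\[
Y_t=\BE_{0,0,t}[\varphi(\bar F(t)/\lambda_t)]\in(0,1]
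\]
all have the same law. By \eqref{eq:S}, $\lambda_t=t^{\kappa/2+o(1)}$ as $t\to0$. So for small $t$ we have $\lambda_t\le1$ and $\lambda_t^\chi t^{-d/2}\ge1/t$. Since $f_\chi(\lambda u)\ge\lambda^\chi\varphi(u)$ for $\lambda\le1$, the integrand of \eqref{eq:m} is then at least $cY_t/t$.

It remains to show that $\int_0^1Y_t\,dt/t=\infty$ almost surely. Otherwise, this integral is at most some deterministic $L$ on an event $E$ of probability $2p>0$. Choose $\delta>0$ with $\P(Y_1<\delta)\le p$. Then $\E[Y_t\one_E]\ge\delta p$ for every $t$, and so $L\ge\int_0^1\delta p\,dt/t=\infty$, a contradiction.
\end{proof}

\section{Quantum cones}\label{sec:cone}
\subsection{A field that is invariant under zooming in}
For a random field $X$, let $[X]$ denote the infinite measure $\int_\R\mathrm{Law}(X+c)\,dc$. It depends only on the law of $X$ modulo constants. Hence
\[
\M=[\bar\bh]
\]
is preserved by the flow $(T_t)$ and by the addition of any constant. By \eqref{eq:S}, for $\M$-almost every $\phi$, the function $t\mapsto(T_t\phi)_1(0)$ is continuous and tends to $\mp\infty$ as $t\to\pm\infty$. So $\sigma(\phi)$ is finite, $\sigma(\phi+b)\to\infty$ as $b\to\infty$, and
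\[
\sigma(T_t\phi)=\sigma(\phi)-t,\qquad NT_t\phi=N\phi .
\]

We have $\sigma(\bar\bh+c)=\sigma_c$, and $\sigma_c\le t$ if and only if $c\le M_t$. Since $M_0\ge0$,
\[
\M(0<\sigma\le1)=\E[M_1-M_0]\le a+\E\sup_{[0,1]}|S|<\infty .
\]
This mass is positive, since the images of $\{0<\sigma\le1\}$ under $T_n$, $n\in\mathbb Z$, cover almost all fields.

\begin{definition}
Let $\P^\star=\M(\,\cdot\mid0<\sigma\le1)$, and let $\bh^\star$ have the law of $N\phi$ under $\P^\star$.
\end{definition}

We show below that this is the cone of Section~2.3.

\begin{lemma}\label{lm:transport}
Let $\Phi$ be a map that preserves $\M$ and commutes with $(T_t)$. Then $N\circ\Phi$ and $N$ have the same law under $\P^\star$.
\end{lemma}

\begin{proof}
Let $G\ge0$, $H=G\circ N\circ\Phi$ and $\sigma'=\sigma\circ\Phi$. The map $T_n$ preserves $\M$ and $H$, and lowers both $\sigma$ and $\sigma'$ by $n$. Hence
\[
\M\bigl[H;\lceil\sigma\rceil=1,\lceil\sigma'\rceil=1+n\bigr]=\M\bigl[H;\lceil\sigma\rceil=1-n,\lceil\sigma'\rceil=1\bigr].
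\]
Summing over $n\in\mathbb Z$ gives $\M[H;\lceil\sigma\rceil=1]=\M[H;\lceil\sigma'\rceil=1]$. As $\Phi$ preserves $\M$, the last quantity equals $\M[G\circ N;\lceil\sigma\rceil=1]$.
\end{proof}

Taking $\Phi\phi=\phi+b$, we find that
\begin{equation}\label{eq:exact}
\text{under $\P^\star$, the field $N(\phi+b)$ has the law of $\bh^\star$ for every $b\in\R$.}
\end{equation}

\subsection{The quantum cone as a local limit}
The next lemma says that a change of density, or of additive constant, is not visible on small balls.

\begin{lemma}\label{lm:forget}
Let $z\in\R^d$, and let $\nu$ be a probability measure that is absolutely continuous with respect to $[h]$. For fields restricted to $B(z,r)$, the total variation distance between $\nu$ and $\mathrm{Law}(\bh)$ tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first prove the same conclusion for $\nu=\mathrm{Law}(\bh+u)$, where $u$ is a smooth deterministic function. Let $\psi\in C_c^\infty(\R^d)$ equal $1$ near $0$, and put $u_j(x)=u(x)\psi(j(x-z))$. The norms $\|u_j\|_{\mathcal H}=\|u(z+\cdot/j)\psi\|_{\mathcal H}$ are bounded. Also $u_j\to0$ in $L^1(\R^d)$, so $(u_j,f)_{\mathcal H}=c_d\int u_j\,(-\Delta)^{d/2}f\to0$ for Schwartz $f$. Thus $u_j\to0$ weakly in $\mathcal H$.

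Fix $w\in C_c^\infty(\R^d\setminus\{z\})$ with $w_1(0)=1$. Since $(u_j)_1(0)\to0$, the functions $u_j-(u_j)_1(0)\,w$ also tend weakly to $0$. By Mazur's lemma, for each $\eps>0$ some finite convex combination $v$ of them has $\|v\|_{\mathcal H}<\eps$. As $v_1(0)=0$, the laws of $\bh+v$ and $\bh$ are within distance $\eps$. As $v=u$ near $z$, the claim follows.

\smallskip\noindent\textbf{Step 2.} For $D\in L^1(\P\otimes dc)$, let $\nu_D$ be the image of $D\cdot(\P\otimes dc)$ under $(h,c)\mapsto\bh+c$. Consider those $D$ for which $\nu_D-(\int D)\,\mathrm{Law}(\bh)$, restricted to fields on $B(z,r)$, tends to $0$ in total variation. They form a closed subspace of $L^1(\P\otimes dc)$. If $D=e_f\,\rho(c)$ with $f$ Schwartz and $\rho\in L^1(\R)$, then
\[
\nu_D=\int\mathrm{Law}(\bh+f-f_1(0)+c)\,\rho(c)\,dc .
\]
By Step~1 and dominated convergence, this $D$ lies in the subspace. Such functions span a dense subspace of $L^1(\P\otimes dc)$, so every $D$ has the required property.
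\end{proof}

\begin{proof}[Proof of Theorems~\ref{thC} and~\ref{thD}]
We may assume that $R\ge1$. Let $\phi$ have law $\P^\star$, and let $\phi'=\bh(\cdot+z)-\beta\log|\cdot|$. The measure $[h]$ is translation invariant, so Lemma~\ref{lm:forget} applies to the translate by $z$ of $\phi+\beta\log|\cdot|$. Given $\eps>0$, we can therefore choose $r>0$ and a coupling under which $\phi=\phi'$ on $B(0,r)$ with probability at least $1-\eps$.

For all large $b$, both $\sigma(\phi+b)$ and $\sigma(\phi'+b)$ exceed $\log(R/r)$. On the coupling event they are then equal, and $N(\phi+b)=N(\phi'+b)$ on $B(0,R)$. By \eqref{eq:exact}, $N(\phi+b)$ has the law of $\bh^\star$. So the upper limit of the total variation distance in Theorem~\ref{thD} is at most $\eps$, and hence is $0$.

The average of $N(\bar\bh+b)$ over $\partial B(0,e^{-s})$ is $S_{b,s}+\beta s$. Taking $z=0$ and $R>e^{-s_0}$ gives the convergence in Theorem~\ref{thC}, with $S_{\infty,s}=\bh^\star_{e^{-s}}(0)-\beta s$. For $\phi=\bar\bh+c$, the time $\sigma(\phi)$ depends only on $(S,c)$. Since $\bh_{\rm sph}$ is independent of $S$ and dilation invariant in law, $\bh^\star-\bh^\star_{|\cdot|}(0)$ is a copy of $\bh_{\rm sph}$ independent of $S_\infty$. Thus $\bh^\star$ is the cone of Section~2.3, and Theorem~\ref{thD} is proved.

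Finally, the definition of $\P^\star$ reads
\[
\E[G(S_{\infty,\cdot})]=\frac1{\E[M_1-M_0]}\,\E\int_{M_0}^{M_1}G(S_{c,\cdot})\,dc ,
\]
and the substitution $c=M_t$ gives \eqref{eq:palm}. For even $d\ge4$ the process $S$ is $C^1$, so $dM_t=(a-S_t')\one\{M_t=at-S_t\}\,dt$. The formula for the density follows because $S$ has stationary increments.
\end{proof}

\subsection{The LBM on the quantum cone}
From now on $\beta=\alpha$, and $B$ is a two-sided Brownian motion with $B_0=0$ and law $\BP$. Let $F_\phi$ be the two-sided clock of $\phi=\bar\bh+c$, so that $dF_\phi(s)=e^{\alpha c}|B_s|^{-\alpha^2}dF(s)$. It is finite by Lemma~\ref{lm:ball}. By \eqref{eq:scale} and \eqref{eq:S}, $|F_\phi(s)|\to\infty$ as $|s|\to\infty$, in probability and hence, by monotonicity, almost surely. So $F_\phi$ is an increasing homeomorphism of $\R$.

\begin{lemma}\label{lm:reroot}
The measure $\M(d\phi)\,\BP(dB)\,dF_\phi(s)$ is invariant under
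\[
(\phi,B,s)\mapsto\bigl(\phi(B_s+\cdot),\ B_{s+\cdot}-B_s,\ -s\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathbb L(d\psi)=e^{\alpha\psi_1(0)}\,[h+\alpha k](d\psi)$. Apply (G4) and replace the variable $c$ by $c+\alpha(k(B_s)-k_1(0))$. This shows that our measure is a constant times the image of
\begin{equation}\label{eq:twopoint}
|B_s|^{-\alpha^2}\,\mathbb L(d\psi)\,\BP(dB)\,ds
\qquad\text{under}\qquad
\phi=\psi-\alpha\log|\cdot|-\alpha\log|\cdot-B_s| .
\end{equation}
The map in the statement preserves $\BP(dB)\,ds$ and $|B_s|$, exchanges the two singularities, and translates $\psi$. It is therefore enough to check that $\mathbb L$ is translation invariant.

Fix $x\in\R^d$ and let $\xi=h_1(0)-h_1(x)$. Its variance is $2(k_1(x)-k_1(0))$, and its covariance with $h$ is $k(\cdot-x)-k$ modulo constants. For $\psi=\bh+\alpha k+c$, we have $\psi_1(0)-\psi_1(x)=\xi-\frac\alpha2\Var\xi$. The Cameron--Martin formula gives
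\[
e^{\alpha(\psi_1(0)-\psi_1(x))}\,[h+\alpha k](d\psi)=[h+\alpha k(\cdot-x)](d\psi).
\]
After multiplication by $e^{\alpha\psi_1(x)}$, the left side is $\mathbb L$ and the right side is its translate by $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thE}]
Let $\widehat\M$ be the image of $\M\otimes\BP$ under the map to $\omega=(\phi,Z)$, where $Z=B\circ F_\phi^{-1}$. On such pairs define the two commuting flows
\[
T_t\omega=(T_t\phi,\ e^tZ),\qquad \Theta_u\omega=\bigl(\phi(Z_u+\cdot),\ Z_{u+\cdot}-Z_u\bigr).
\]
The change of variables behind \eqref{eq:scale} shows that $e^tZ$ is the LBM of $T_t\phi$ driven by $e^tB_{e^{-2t}\cdot}$. Hence $(T_t)$ preserves $\widehat\M$.

Regularisation commutes with translations, so the clock of the re-rooted pair in Lemma~\ref{lm:reroot} is $F_\phi(s+\cdot)-F_\phi(s)$. In the variable $u=F_\phi(s)$, that lemma says that $\widehat\M\otimes du$ is invariant under $(\omega,u)\mapsto(\Theta_u\omega,-u)$. Thus $\int_I\widehat\M[G\circ\Theta_u]\,du=\widehat\M[G]$ for all $G\ge0$ and all intervals $I$ of length one. We apply this first to $G\circ\Theta_t$ with $I=[0,1]$, and then to $G$ with $I=[t,t+1]$:
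\[
\widehat\M[G\circ\Theta_t]=\int_0^1\widehat\M[G\circ\Theta_{t+u}]\,du=\widehat\M[G].
\]
So $\Theta_t$ preserves $\widehat\M$ for every $t$.

Put $N\omega=T_{\sigma(\phi)}\omega$. The proof of Lemma~\ref{lm:transport} applies verbatim to pairs. With $\Phi=\Theta_t$, it shows that under $\widehat\M(\,\cdot\mid0<\sigma\le1)$,
\begin{equation}\label{eq:final}
N\Theta_tN\omega=N\Theta_t\omega\eqlaw N\omega .
\end{equation}
Under this measure, $N\omega$ is the $\alpha$-quantum cone together with its LBM. To see this, condition on $(S,c)$, which fixes $\sigma$. Away from the origin, $\phi$ is then a continuous function plus the Gaussian field $\bh_{\rm sph}$, to which (G1) applies. So the change of variables above is valid with $t=\sigma$, and $e^\sigma B_{e^{-2\sigma}\cdot}$ is a Brownian motion independent of $\phi$.

Writing $N\omega=(\bh^\star,Z)$, we see that \eqref{eq:final} is the assertion of the theorem with $R=\exp\bigl(-\sigma(\bh^\star(Z_t+\cdot))\bigr)$.
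\end{proof}

\end{document}
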